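\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Parabolic orbits and flaps: a short proof]{A short proof of the $C^\infty$ symplectic classification of parabolic orbits and flaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva and Martynchuk proved that the action variables determine a parabolic orbit of a $C^\infty$ integrable system up to a fiberwise symplectomorphism. We give a simpler proof, which needs no Taylor expansions, no remainder estimates and no classification of non-degenerate singularities. It rests on one identity: along the curves $x^2-y^3+\lambda y=h$, the derivatives of a primitive of a form with zero periods are expressed through primitives of the same kind. These primitives are all continuous, and therefore all smooth. We also derive the classification of flaps from this fact.

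\smallskip
\noindent\textit{Keywords}: integrable systems; parabolic orbit; action variables; relatively exact forms; Moser's path method.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note concerns the symplectic classification of $C^\infty$ integrable systems with two degrees of freedom. Such a system is a symplectic $4$-manifold $(M,\omega)$ with a map $F\colon M\to\R^2$ whose components Poisson commute and are independent almost everywhere. Our sign convention is $i_{X_f}\omega=-\dd f$. The \textit{fibers} are the connected components of the level sets of $F$, and the space $B$ of fibers is the \textit{bifurcation complex}. Two systems are \textit{symplectically equivalent} if there is a symplectomorphism between them that is \textit{fiberwise}, that is, maps fibers onto fibers.

An equivalence preserves the integer affine structure defined on the regular part of $B$ by the action variables. This structure is a complete invariant for toric systems \cite{De}, simple Morse functions on surfaces \cite{DMT} and simple focus-focus fibers \cite{VN}; see \cite{BMMT} for the general question. For parabolic orbits, completeness is due to Bolsinov, Guglielmi and Kudryavtseva \cite{BGK} in the real-analytic category, and to Kudryavtseva and Martynchuk \cite{KM} in the smooth one. Later work treats $A_k$ singularities in one degree of freedom \cite{MV} and their real-analytic unfoldings \cite{K}. The proof in \cite{KM} is the only earlier proof of the smooth theorem that we know, and our purpose is to give a simpler one.

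Let $\alpha$ be a parabolic orbit in the sense of \cite[Definition 2.1]{BGK}. By \cite[Theorem 3.1]{KM1}, a small neighbourhood of $\alpha$ has coordinates $(x,y,\lambda,\varphi)$, where $\varphi\in S^1$ and $\alpha=\{x=y=\lambda=0\}$, such that
\begin{itemize}
\item[i)] $H=x^2-y^3+\lambda y$ and $J=\lambda$ are constant on the fibers of $F$;
\item[ii)] $J$ generates a free circle action of period $2\pi$.
\end{itemize}
We may assume that $X_J=\partial_\varphi$. Indeed, we can spread $x,y$ from the section $\{\varphi=0\}$ by the circle action and take the time of the flow as the new $\varphi$. This changes neither $H$, nor $J$, nor the section.

For $(h,\lambda)$ in the \textit{swallow-tail domain}
$$
D=\{(h,\lambda)\colon \lambda>0,\ h^2<4(\lambda/3)^3\},
$$
the plane curve $H=h$ contains an oval $\gamma(h,\lambda)$, the vanishing cycle. Let $2\pi I^\circ>0$ be the symplectic area that it encloses. Then $(I^\circ,J)$ are action variables for the tori $\gamma(h,\lambda)\times S^1$. We also regard them as functions on the $F$-image of these tori.

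\begin{theorem}[{\cite[Theorem 1.3 and Remark 1.4]{KM}}]\label{thm/main}
For $i=1,2$, let $\alpha_i$ be a parabolic orbit of a $C^\infty$ integrable system $(M_i,\omega_i,F_i)$. Let $I_i^\circ,J_i$ be as above, and let $D_i\subset\R^2$ be the $F_i$-image of the tori near $\alpha_i$. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The systems are symplectically equivalent near $\alpha_1$ and $\alpha_2$.
\item[\rm(b)] There is a diffeomorphism germ $g\colon(\R^2,F_1(\alpha_1))\to(\R^2,F_2(\alpha_2))$ with $g(D_1)=D_2$ that preserves the integer affine structures of these domains.
\item[\rm(c)] There is a diffeomorphism germ $g\colon(\R^2,F_1(\alpha_1))\to(\R^2,F_2(\alpha_2))$ with $g(D_1)=D_2$ such that $I_1^\circ=I_2^\circ\circ g$ and $J_1=J_2\circ g$ on $D_1$.
\end{itemize}
\end{theorem}

The global counterpart of this theorem concerns flaps, whose definition is recalled in Section~\ref{sec/flap}. As in \cite{KM}, a \textit{diffeomorphism} of bifurcation complexes means a map induced by a fiberwise diffeomorphism.

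\begin{theorem}[{\cite[Theorem 5.2; cf.\ Theorem 1.8]{KM}}]\label{thm/flap}
A diffeomorphism $g\colon B_1\to B_2$ between the bifurcation complexes of two flap systems is induced by a fiberwise symplectomorphism if and only if it preserves the integer affine structures.
\end{theorem}

Moser's path method, used as in \cite{CV,BGK,KM}, reduces Theorem~\ref{thm/main} to a linear equation, and the difficulty is to show that its solution is smooth. In \cite[Section 4]{KM}, the solution is first obtained for each $\lambda\ne0$ from the classifications of elliptic and of hyperbolic points. It is then expanded in $x$ to an arbitrary order $N$. Finally, the remainder, an integral with a discontinuous endpoint, is shown to be $C^N$ by a case analysis. We replace these three stages by the single identity of Lemma~\ref{lemma/key}.

Several ingredients are borrowed. The splitting by parity in $x$ and the integration in $y$ come from \cite{KM}. The computation in Lemma~\ref{lemma/key} is a Gelfand--Leray derivative, and iterating such derivatives on forms with zero periods is familiar from Fran\c{c}oise's algorithm \cite{Fr}; here the iteration serves to prove regularity. The argument of Lemma~\ref{lemma/integral} appears in \cite[proof of Theorem 2.1]{KM1}.

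Sections~\ref{sec/cusp} and~\ref{sec/orbit} contain the whole proof of Theorem~\ref{thm/main}. It uses Hadamard's lemma and the following two theorems of Whitney.
\begin{itemize}
\item[(W1)] A smooth function on $\R^3$ that is even in $x$ equals $b(x^2,y,\lambda)$ for some $b\in C^\infty(\R^3)$ \cite{W3}.
\item[(W2)] Let $\Omega\subset\R^2$ be a bounded domain, any two points of which are joined in $\Omega$ by a path of length at most a fixed multiple of their distance. If $f\in C^\infty(\Omega)$ and all its derivatives extend continuously to $\overline\Omega$, then $f$ extends smoothly to $\R^2$ \cite{W1,W2}.
\end{itemize}
Section~\ref{sec/flap} adds the gluing needed for Theorem~\ref{thm/flap}. This follows standard lines, except that the hyperbolic orbits are also handled by Section~\ref{sec/cusp}, so that no parametric version of \cite{DMT} is required.

\section{The cusp family in one degree of freedom}\label{sec/cusp}

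Consider $H=x^2-y^3+\lambda y$ on $\R^3$. A one-form is \textit{relatively exact} if it equals $\dd S+u\,\dd H+v\,\dd\lambda$ for some smooth functions $S,u,v$.

\begin{proposition}\label{prop/exact}
A smooth one-form $\beta$ on $\R^3$ whose integral over every oval $\gamma(h,\lambda)$ vanishes is relatively exact. The same holds for germs at the origin.
\end{proposition}

Write the curve $H=h$ as $x^2=P$, where $P(y,h,\lambda)=h+y^3-\lambda y$. For $(h,\lambda)\in D$, the cubic $P$ has roots $r_1<r_2<r_3$, and the oval lies over $[r_1,r_2]$. On the \textit{elliptic edge} of $D$ we have $r_1=r_2$, and on the \textit{hyperbolic edge} $r_2=r_3$. For a smooth function $a(y,h,\lambda)$ on $\R^3$, put
$$
R=\sqrt{\max(P,0)},\qquad W_a(y,h,\lambda)=\int_{-\infty}^y (aR)(t,h,\lambda)\,\dd t .
$$
The integrand vanishes for $t\ll0$, locally uniformly in $(h,\lambda)$, so $W_a$ is continuous. Let
$$
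\cZ=\{a\in C^\infty(\R^3)\colon W_a=0 \text{ wherever } P\le0\}.
$$
If $P(y,h,\lambda)<0$, then $\{t<y\colon P(t,h,\lambda)>0\}$ is empty, unless $(h,\lambda)\in D$ and $r_2<y<r_3$, in which case it is $(r_1,r_2)$. Since $\{P<0\}$ is dense in $\{P\le0\}$,
\begin{equation}\label{eq/periods}
a\in\cZ\quad\Longleftrightarrow\quad \int_{r_1}^{r_2}a\sqrt P\,\dd y=0\ \text{ on } D.
\end{equation}

\begin{lemma}\label{lemma/key}
Let $a\in\cZ$, and let $\partial$ be $\partial_h$ or $\partial_\lambda$. Then $W_a$ is $C^1$, and there are $a'\in\cZ$ and $c\in C^\infty(\R^3)$ such that
\begin{equation}\label{eq/key}
\partial W_a=W_{a'}+cR .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $a$ vanishes at the multiple roots of $P$. Differentiating \eqref{eq/periods} in $h$ gives
$$
\int_{r_1}^{r_2}(a+2Pa_h)\,\frac{\dd y}{\sqrt P}=0,\qquad P=(y-r_1)(r_2-y)(r_3-y).
$$
Let $(h,\lambda)$ tend to a point of either edge, where $P$ has a double root $r$. The measure $\dd y/\sqrt P$ on $(r_1,r_2)$, normalised to mass one, tends to the Dirac mass at $r$. At the elliptic edge this is because the interval shrinks to $r$. At the hyperbolic edge, $\int_{r_1}^{r-\varepsilon}\dd y/\sqrt P$ stays bounded for each small $\varepsilon>0$, whereas Fatou's lemma gives
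\begin{equation}\label{eq/diverge}
\int_{r_1}^{r_2}\frac{\dd y}{\sqrt P}\longrightarrow\infty .
\end{equation}
Thus $a+2Pa_h$, and hence $a$, vanishes at $r$. By continuity, $a=0$ on the whole curve $P=P_y=0$.

As $(P,P_y,y)$ are global coordinates on $\R^3$, Hadamard's lemma gives $a=a_1P+a_2P_y$ with $a_1,a_2$ smooth. The function $R$ is a locally absolutely continuous function of the coordinate $P$. Its distributional derivatives are therefore locally integrable, and they satisfy $P\,\partial R=\frac12R\,\partial P$ and $P_y\,\partial R=R_y\,\partial P$. Consequently,
$$
\partial(aR)=a'R+\partial_y(cR),\quad\text{where}\quad c=a_2\,\partial P,\quad a'=\partial a+\tfrac12a_1\,\partial P-c_y .
$$
Integration in $y$ gives \eqref{eq/key} in the sense of distributions. Also $\partial_yW_a=aR$. So all three partial derivatives of $W_a$ are continuous, and $W_a$ is $C^1$. Finally, $W_a$ and $R$ vanish on the open set $\{P<0\}$. By \eqref{eq/key} so does $W_{a'}$, which means that $a'\in\cZ$.
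\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop/exact}]
Subtracting an exact form and a multiple of $\dd\lambda$, we may assume that $\beta=b\,\dd y$. By (W1), $b=b_0(x^2,y,\lambda)+xb_1(x^2,y,\lambda)$. Substituting $x^2=P(y,H,\lambda)$, we obtain
$$
\beta=e(y,H,\lambda)\,\dd y+x\,a(y,H,\lambda)\,\dd y
$$
with $e,a$ smooth. The first term is relatively exact, with $S=\int_0^ye(t,H,\lambda)\,\dd t$. Hence the second term has zero periods, and $a\in\cZ$ by \eqref{eq/periods}.

For every $a\in\cZ$ define
$$
S_a(x,y,\lambda)=\operatorname{sign}(x)\,W_a(y,H,\lambda).
$$
This function is continuous, because $W_a=0$ where $P=0$. Since $R(y,H,\lambda)=|x|$, Lemma~\ref{lemma/key} shows that for $x\ne0$
\begin{equation}\label{eq/dS}
\dd S_a=xa\,\dd y+(S_{a'}+xc')\,\dd H+(S_{a''}+xc'')\,\dd\lambda .
\end{equation}
Here $a',a''\in\cZ$, and the smooth functions $a,c',c''$ are evaluated at $(y,H,\lambda)$. The right-hand side is continuous on $\R^3$, so $S_a$ is $C^1$ and \eqref{eq/dS} also holds on the plane $x=0$. By \eqref{eq/dS}, if all the functions $S_a$, $a\in\cZ$, are $C^k$, then they are all $C^{k+1}$. They are therefore smooth, and \eqref{eq/dS} says that $xa\,\dd y$ is relatively exact.

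For a germ, first multiply $\beta$ by cut-off functions $\chi_1(x,y)$ and $\chi_2(\lambda)$ equal to $1$ near the origin. If the support of $\chi_2$ is small enough, all ovals with $\lambda\in\operatorname{supp}\chi_2$ lie in $\{\chi_1=1\}$, and all periods of $\chi_1\chi_2\beta$ vanish.
\end{proof}

\section{Classification of parabolic orbits in two degrees of freedom}\label{sec/orbit}

In this section we deduce Theorem~\ref{thm/main}. We need Moser's method in the following form, and a lemma on first integrals.

\begin{lemma}\label{lemma/moser}
Let $H,J,u,v$ be smooth functions on a $3$-manifold $N$. Let $\omega,\omega'$ be symplectic forms on $N\times S^1$ that define the same orientation and for both of which $X_J=\partial_\varphi$. Suppose that $\omega'-\omega=\dd(u\,\dd H+v\,\dd J)$. If $\dd H\wedge\dd J=0$ on a compact set $C\subset N$, then near $C\times S^1$ there is an isotopy $\Phi_t$, preserving $H$, $J$ and $C\times S^1$, with $\Phi_0=\mathrm{id}$ and $\Phi_1^*\omega'=\omega$.
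\end{lemma}

\begin{proof}
We have $\omega^t:=\omega+t(\omega'-\omega)=\eta_t+\dd J\wedge\dd\varphi$, where $\eta_t$ is a two-form on $N$. Thus $\omega^t\wedge\omega^t=2\eta_t\wedge\dd J\wedge\dd\varphi$ is affine in $t$, and $\omega^t$ is symplectic for $0\le t\le1$. Let $X_H^t$ be the Hamiltonian field of $H$ for $\omega^t$, and put $Y_t=uX_H^t+v\,\partial_\varphi$. As $\partial_\varphi H=0$, the functions $H,J$ commute for $\omega^t$, so $Y_t$ preserves them. On $C\times S^1$ the field $Y_t$ is a multiple of $\partial_\varphi$, so near this set its flow $\Phi_t$ exists up to $t=1$. Finally, $\dd\,i_{Y_t}\omega^t=\omega-\omega'$ gives $\frac{\dd}{\dd t}\Phi_t^*\omega^t=0$.
\end{proof}

\begin{lemma}\label{lemma/integral}
Let $H=x^2-y^3+\lambda y$, and let $f$ be a smooth germ at $0\in\R^3$ with $\dd f\wedge\dd H\wedge\dd\lambda=0$. Then $\dd f=f_1\,\dd H+f_2\,\dd\lambda$ with $f_1,f_2$ smooth. Moreover, $f=\bar f(H,\lambda)$ on the ovals, where $\bar f$ is a smooth germ at $0\in\R^2$ with gradient $(f_1(0),f_2(0))$ at $0$.
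\end{lemma}

\begin{proof}
We work in a fixed small ball. The hypothesis reads $(\lambda-3y^2)f_x=2xf_y$, so $f_x=0$ for $x=0$. Hence $f_1=f_x/(2x)$ and $f_2=f_\lambda-yf_1$ are smooth, and $\dd f=f_1\,\dd H+f_2\,\dd\lambda$. Since $\dd f_1\wedge\dd H+\dd f_2\wedge\dd\lambda=0$, both $f_1$ and $f_2$ again satisfy the hypothesis.

On $\Omega=D\cap\{\lambda<\varepsilon\}$ put $\bar f(h,\lambda)=f(0,r_1(h,\lambda),\lambda)$. This function is smooth in $\Omega$, is continuous on $\overline\Omega$, and has partial derivatives $\bar f_1,\bar f_2$. By induction, all its derivatives extend continuously to $\overline\Omega$. Any two points of $\Omega$ are joined in $\Omega$ by two segments, one parallel to each axis, so (W2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/main}]
\textit{Reduction to $F_i=(H_i,J_i)$.} We omit the index. By i), each component $f$ of $F$ satisfies $\dd f\wedge\dd H\wedge\dd J=0$ where $F$ is regular, and hence everywhere. Thus $F$ and $(H,J)$ have the same fibers, and Lemma~\ref{lemma/integral} gives $F=\bar F(H,J)$ on the tori. Suppose that $\dd\bar F(0)$ is singular. Then a non-trivial linear combination $f$ of the components of $F$ has $f_1(0)=f_2(0)=0$. As $\dd H(0)=0$, this $f$ is critical on $\alpha$, with Hessian $\dd f_2\otimes\dd\lambda$ of rank at most one. But the definition of a parabolic orbit requires this rank to be three. So $\bar F$ is a diffeomorphism germ, and we may assume that $F_i=(H_i,J_i)$ and $D_i=D$.

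\smallskip
(a)$\Rightarrow$(b). Let $\Phi$ be an equivalence. It maps $\alpha_1$ to $\alpha_2$, since these are the sets where the fibers are topological but not smooth surfaces. It also maps tori to tori. Lemma~\ref{lemma/integral}, applied to the components of $F_2\circ\Phi$, gives a smooth germ $g$ with $F_2\circ\Phi=g\circ F_1$ on the tori. In the same way, $\Phi^{-1}$ gives a smooth germ that is inverse to $g$ on $D$. Hence $g(D)=D$ and, by continuity, $\dd g(0)$ is invertible. As $\Phi$ is symplectic, $g$ preserves the integer affine structures.

\smallskip
(b)$\Rightarrow$(c). All four actions tend to $0$ at the origin. So on $D$
$$
J_2\circ g=kI_1^\circ+l\lambda,\qquad I_2^\circ\circ g=mI_1^\circ+n\lambda,
$$
with integer coefficients and $lm-kn=\pm1$. By \eqref{eq/diverge}, $\partial_hI_1^\circ\to\infty$ at the hyperbolic edge, whereas $J_2\circ g$ is smooth there. Thus $k=0$, and $l=1$ because $J_2>0$ on $D$. An oval has size $O(\lambda^{3/4})\times O(\lambda^{1/2})$, so $I_1^\circ$ and $I_2^\circ\circ g$ are $o(\lambda)$. Thus $n=0$, and $m=1$ because $I_i^\circ>0$.

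\smallskip
(c)$\Rightarrow$(a). We first lift $g$ to a diffeomorphism. Replacing the second component of $g$ by $\lambda$ changes neither $g|_D$ nor $\dd g(0)$, so let $g=(G,\lambda)$. Both $I_i^\circ$ increase with $h$, hence so does $G$ on $D$. Therefore $G=h$ on both edges of $D$. This gives $G_h(0)=1$ by Rolle's theorem, and $G_\lambda(0)=0$ because the edges are tangent to the $\lambda$-axis.

The function $w=G(H,\lambda)-H$ thus vanishes on the parabola $H_x=H_y=0$, and $\dd w(0)=0$. Hadamard's lemma in the coordinates $(H_x,H_y,y)$ gives $w=w_1H_x+w_2H_y$ with $w_1(0)=w_2(0)=0$. The vector field
$$
Z_t=-\frac{w_1\partial_x+w_2\partial_y}{1+t\,(G_h(H,\lambda)-1)},\qquad 0\le t\le1,
$$
vanishes at the origin and satisfies $Z_t(H+tw)=-w$. Its flow $\psi_t$ therefore satisfies $(H+tw)\circ\psi_t=H$. Read in the two coordinate systems, the map $\Psi=\psi_1^{-1}\times\mathrm{id}_{S^1}$ commutes with the circle actions, and $F_2\circ\Psi=g\circ F_1$. Composing it with $x\mapsto-x$ if necessary, we may assume that $\omega'=\Psi^*\omega_2$ and $\omega_1$ define the same orientation.

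The closed form $\omega'-\omega_1$ has $\partial_\varphi$ in its kernel, so it equals $\dd\beta$ for a one-form $\beta$ in the variables $x,y,\lambda$. By Stokes' theorem,
$$
\oint_{\gamma(h,\lambda)}\beta=\pm2\pi\,(I_2^\circ\circ g-I_1^\circ)=0 .
$$
Proposition~\ref{prop/exact} gives $\omega'-\omega_1=\dd(u\,\dd H+v\,\dd\lambda)$. Apply Lemma~\ref{lemma/moser} with $C=\{0\}$. Then $\Psi\circ\Phi_1$ is a symplectomorphism with $F_2\circ\Psi\circ\Phi_1=g\circ F_1$, so it is the required equivalence.
\end{proof}

\section{Symplectic invariants of flaps}\label{sec/flap}

Following \cite[Section 5]{KM}, by a \textit{flap system} we mean an integrable system $F=(H,J)$, proper over a connected open subset of $\R^2$, with the following properties.
\begin{itemize}
\item[i)] Its singularities are an elliptic-elliptic point, two families of elliptic orbits running from this point to two parabolic orbits, and a family of hyperbolic orbits between the parabolic ones.
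\item[ii)] The critical values bound a triangle. There are two tori over each value inside it, and one over each value outside it.
\item[iii)] $J$ generates a circle action, free away from the elliptic-elliptic point.
\end{itemize}
Thus $B$ is a planar domain with a triangle, the \textit{flap}, attached along its hyperbolic side. Let $\Gamma$ be the union of the hyperbolic and parabolic orbits, and $L$ the union of the fibers through $\Gamma$. Modulo the circle action, a hyperbolic fiber is a figure eight. The tori of the flap approach one of its loops, the \textit{small loop}, which shrinks to a point at both ends of the family. We choose the sign of $H$ so that, for fixed $J$, these tori lie below the hyperbolic level.

At a parabolic orbit, the model coordinates can be chosen with $\lambda=\pm J+\mathrm{const}$; see \cite[Section 3]{BGK} and \cite[Section 3]{KM1}. By the reduction step in Section~\ref{sec/orbit}, $(\dd H,\dd J)$ differs from the model pair by an invertible smooth matrix, so both pairs define the same relatively exact forms.

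We use two standard facts about a regular or elliptic fiber, including the elliptic-elliptic point.
\begin{itemize}
\item[(T1)] Near such a fiber the actions generate a $2$-torus action \cite{El,MZ}, and their image determines the neighbourhood up to an action-preserving symplectomorphism \cite[Appendix B]{KL}.
\item[(T2)] Near such a fiber, a symplectomorphism preserving every fiber is the time-$2\pi$ flow of a smooth function that is constant on the fibers. This function is unique up to adding a constant and an integer combination of the actions \cite[Section 7]{LT}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm/flap}]
Necessity is clear. Suppose that $g$ preserves the integer affine structures and is induced by a diffeomorphism $\Psi$. A \textit{lift} will mean a local diffeomorphism from an open subset of $M_1$ to $M_2$ that covers $g$. Symbols without an index refer to the first system.

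\smallskip
\textit{Step 1: an equivariant lift near $\Gamma$.} On either open stratum of $B$, near a hyperbolic fiber, we have $J_2\circ\Psi=kI+lJ+\mathrm{const}$, where $(I,J)$ are actions and $k,l\in\mathbb Z$. Here $k=0$, since $\partial_HI$ is unbounded. The strata are connected, so $\dd(J_2\circ\Psi)=l\,\dd J$ on each of them. By continuity $l$ is the same for both, and by symmetry between the systems $l=\pm1$. After replacing $J_2$ by $\pm J_2+\mathrm{const}$, we have $J_2\circ\Psi=J$.

Choose a section $N$ of the circle action near $\Gamma$. It is a ball containing the arc $C=N\cap\Gamma$. The circles that make up $\Gamma$ are the singular sets of the fibers, so $\Psi$ maps them onto the corresponding circles in $M_2$, and these are orbits of the second circle action. Hence $\Psi(N)$ meets each of these orbits once and transversally, and
$$
\Psi'(e^{i\varphi}\cdot p)=e^{i\varphi}\cdot\Psi(p),\qquad p\in N,
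$$
is an equivariant lift near $\Gamma$.

We can make $\Psi'$ preserve orientation. At each point of $C$, the vectors in $\ker\dd J\subset TN$ on which the Hessian of $H$ is positive form two opposite convex cones. So near $C$ there is a vector field $Z$ on $N$ with $ZJ=0$ and $Z^2H>0$. Along its trajectories $H$ has non-degenerate minima. By the Morse lemma with parameters, exchanging the points of a trajectory that have the same value of $H$ is a smooth orientation-reversing involution $\iota$. It preserves each fiber, because $p$ and $\iota(p)$ lie on the boundary of the same local component of $\{H\le H(p),\ J=J(p)\}$. If necessary, use $\Psi(\iota(p))$ in place of $\Psi(p)$.

\smallskip
\textit{Step 2: a symplectic lift near $\Gamma$.} As before, $\Psi'^*\omega_2-\omega_1=\dd\beta$ for a one-form $\beta$ on $N$. By Lemma~\ref{lemma/moser}, it suffices to show that $\beta$ is relatively exact near $C$. Multiplication by a function of $J$ preserves relative exactness, and $J$ is injective on $C$. A partition of unity in $J$ therefore reduces the claim to germs at points $q\in C$.

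Let $q$ be an endpoint. The proofs of (a)$\Rightarrow$(b)$\Rightarrow$(c) apply to any fiberwise diffeomorphism that preserves the integer affine structures, so $I_2^\circ\circ g=I_1^\circ$. Thus $\beta$ has zero periods, and Proposition~\ref{prop/exact} applies.

Let $q$ be an interior point. By the Morse lemma with parameters, we can identify a neighbourhood of $q$ with a neighbourhood of the saddle $(x,y,\lambda)=(0,1,3)$ of the model in Section~\ref{sec/cusp}, with the flap on the side of the ovals. This changes $J$ by a constant and $H$ by a function of $J$. Cut $\beta$ off outside a smaller neighbourhood, and let $\Pi(h,\lambda)$ be its integral over $\gamma(h,\lambda)$.

Up to sign and a smooth term, $\partial_h\Pi$ is the difference of the times that the two reduced flows of $H$ need to cross a small box around $q$. Each of these times is the full period of the reduced flow on a torus of the flap, minus a function that is smooth across the hyperbolic edge. The two full periods agree, since they equal $2\pi|\partial_HI|$ for any actions $(I,J)$. So $\partial_h\Pi$, and hence $\Pi$, extends smoothly to a neighbourhood of the critical value $(h,\lambda)=(2,3)$.

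Let $\theta$ be the closed angular form of period $1$ around the line $\{x=0,\ y=-1\}$. Let $\chi(h,\lambda)$ have small support and equal $1$ near $(2,3)$. Then
$$
\chi(H,\lambda)\,\bigl(\beta-\Pi(H,\lambda)\,\theta\bigr)
$$
is smooth on $\R^3$ and has zero periods, so it is relatively exact by Proposition~\ref{prop/exact}. As $\theta$ is exact near $q$, the germ of $\beta$ at $q$ is relatively exact too. We obtain a symplectic lift $\Phi$ on a neighbourhood $U$ of $\Gamma$.

\smallskip
\textit{Step 3: extension along $L$.} The maps $F$ and $F\circ\Psi^{-1}$ generate $\R^2$-actions on $M_1$ and $M_2$. Write $\sigma^t$ for the action of $(t,0)$. Corresponding regular tori have the same stabiliser, because $g$ preserves the integer affine structures. For $p\in L\setminus\Gamma$, the point $\sigma^tp$ approaches $\Gamma$ as $t\to\pm\infty$. Hence the germs at $p$ of
$$
\Phi^\pm=\sigma^{\mp t}\circ\Phi\circ\sigma^{\pm t}
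$$
are symplectic lifts, independent of $t\gg0$. They have the following property.
\begin{itemize}
\item[$(*)$] If $q$ is near $p$ and lies on a regular torus that contains a path in $U$ from $\sigma^tq$ to $\sigma^{-t}q$, then $\Phi^+(q)=\Phi^-(q)$.
\end{itemize}
Indeed, $\Phi$ commutes with the actions along this path. So some $s\in\R^2$ sends $\sigma^tq$ to $\sigma^{-t}q$ and also $\Phi(\sigma^tq)$ to $\Phi(\sigma^{-t}q)$. Then $s+(2t,0)$ lies in the common stabiliser, whence $\Phi(\sigma^{-t}q)=\sigma^{-2t}\Phi(\sigma^tq)$.

If $p$ lies on a small loop, then $(*)$ applies to the tori of the flap. The symplectic germ $(\Phi^+)^{-1}\circ\Phi^-$ preserves $F$ and is the identity on these tori. In Darboux coordinates containing $H$ and $J$, it is therefore the time-one flow of $K\circ F$ for a unique germ $K$ that vanishes on the triangle. By equivariance, $K$ does not depend on the choice of $p$ on the loop, so it is defined along the hyperbolic side of the triangle. It is flat on that side, and is zero near both ends, where the small loops lie in $U$.

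The separatrices cut a neighbourhood of the hyperbolic orbits into four sectors. Let $\tilde K=K\circ F$ on the sector that borders the flap along the incoming branch of the small loop, and let $\tilde K=0$ elsewhere. By flatness, $\tilde K$ is a smooth first integral near $\Gamma$. Precomposing $\Phi$ with its time-one flow changes $\Phi^+$ into $\Phi^-$ on the small loops, and leaves $\Phi^-$ unchanged there.

After this correction, $\Phi$ extends along the small loops, and we may take $U$ to contain them. Now $(*)$ applies to every regular torus near any remaining point of $L$. So $\Phi^+=\Phi^-$ along all of $L\setminus\Gamma$. These germs agree with $\Phi$ near $\Gamma$, and together they define a symplectic lift on a neighbourhood of $L$. By properness, we may take this neighbourhood to be a union of fibers.

\smallskip
\textit{Step 4: extension to $M_1$.} Let $Q$ be either component of $B$ with the image of $L$ removed. Let $Q'\subset Q$ be a closed collar of the removed arc, near which $\Phi$ is already defined. We use the usual obstruction argument \cite{Du,LT}. By (T1) and (T2), the symplectic lifts over $Q$ form a torsor under the sheaf $\mathcal C/\mathcal A$. Here $\mathcal C$ is the fine sheaf of smooth first integrals, and $\mathcal A$ is the locally constant sheaf of integer affine functions. The obstruction to extending the germ of $\Phi$ along $Q'$ lies in
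$$
H^1(Q,Q';\mathcal C/\mathcal A)\cong H^2(Q,Q';\mathcal A).
$$
This group is zero, because $Q$ deformation retracts onto the union of $Q'$ and a graph. We obtain a symplectic lift $M_1\to M_2$. It is a proper local diffeomorphism. It is bijective on the regular tori, by equivariance and the equality of the stabilisers. It is therefore a fiberwise symplectomorphism inducing $g$.
\end{proof}

\begin{remark}
A neighbourhood of a cuspidal torus also carries a circle action \cite{KM1}. Steps 1--3, with $\Gamma$ the parabolic orbit and $L$ the cuspidal torus, show that the integer affine structure is a complete invariant in this semi-local case too; cf.\ \cite[Remark 4.6]{KM}. The interior points in Step~2 and the correction $\tilde K$ in Step~3 do not occur there.
\end{remark}

\end{document}
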